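\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand\demo{\hfill$\triangle$}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dv}{\operatorname{div}}
\numberwithin{equation}{section}

\title{\sf Lie systems and the Painlev\'e property:\\ a theorem of Fuchs type in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
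A {\it Lie system} is a system of differential equations whose general solution is a fixed function of finitely many particular solutions and constants. A system has the {\it Painlev\'e property} if its movable singularities are poles. By a theorem of Fuchs, a scalar first-order rational equation with the second property is a Riccati equation, and so it has the first one. We prove a counterpart in every dimension. If a family of rational systems depends on arbitrary functions and all its members have the Painlev\'e property, then it is a tower of Lie systems, linked by rational fibrations. In particular, arbitrary functions can enter such a system only through linear equations and fixed analytic substitutions. A primitive family in dimension at least two has the Painlev\'e property if and only if it is birationally a Lie system on a homogeneous space of a linear algebraic group. Consequences for Hamiltonian and multisymplectic systems are derived.
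\end{abstract}

\section{Introduction}

A {\it superposition rule} recovers all solutions of a non-autonomous system from a few of them. The systems that have one, the {\it Lie systems}, are those of the form
\begin{equation}\label{Eq:Fam}
\frac{dx}{dt}=X_0(x)+\sum_{i=1}^k b_i(t)X_i(x),
\end{equation}
where $X_0,\ldots,X_k$ generate a finite-dimensional Lie algebra, called a {\it Vessiot--Guldberg Lie algebra} \cite{CL11,LS}. The coefficients $b_i(t)$ play no role in this condition, so Lie systems come in families depending on arbitrary functions.

Much is known once such a Lie algebra is available. Gr\`acia, de Lucas, Mu\~noz-Lecanda, and Vilari\~no \cite{GLMV} showed how to obtain invariants and superposition rules from a compatible multisymplectic form, with special attention to {\it locally automorphic} Lie systems. They also pointed out that finite-dimensionality is an exceptional property, although it occurs in many models of interest. This raises a prior question: what forces a system to be a Lie system?

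In dimension one there is a classical answer. Fuchs \cite{Fu84,Ince} proved that an equation $dx/dt=R(t,x)$, rational in $x$ and free of movable branch points, is a Riccati equation. For a single system of higher order nothing similar holds, as the Painlev\'e equations show. However, these equations depend only on constants. In the second-order list of Painlev\'e and Gambier \cite{Ga10,Ince}, free functions survive the changes of variables only in equations that reduce to linear ones and quadratures. The main instance is Gambier's cascade of two Riccati equations, and similar cascades have been built in order three \cite{LGR}. This pattern is read off from classifications, which are not available in general order.

The aim of this work is to prove that the pattern holds in every order. Theorem \ref{th:main} states that a family (\ref{Eq:Fam}) of rational systems having the Painlev\'e property for all polynomial coefficients is a {\it tower of Lie systems}. No restriction is placed on the dimension, the degrees, or the singularities of the vector fields. Fixed singularities are allowed, and so is nonlinear dependence on the arbitrary functions and their derivatives. It follows that the family is linearisable, in the sense of Corollary \ref{cor:lin}.

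If the family preserves no rational fibration, then it is a Lie system. Moreover, either its Lie algebra acts locally freely, or the family is birationally a linear system, a Riccati system on a flag variety, or a system on a quotient of a semisimple group by a reductive subgroup (Theorem \ref{th:class}). For primitive families this gives a necessary and sufficient condition for the Painlev\'e property (Corollary \ref{cor:prim}). For multisymplectic and Hamiltonian families the list becomes shorter (Corollary \ref{cor:multi}).

Let us compare these results with earlier ones. The integrability of Lie systems was studied in \cite{BPW}, and it is known that a rational superposition rule excludes movable singularities \cite{BM10}. We go in the opposite direction. Buium \cite{Bu86}, Nishioka \cite{Ni89}, and Umemura \cite{Um90} obtained algebraic groups from a regular projective model or from rational dependence on the initial conditions. Those hypotheses are much stronger than meromorphy in $t$: the Painlev\'e equations do not satisfy them. Guillot and Rebelo \cite{Gu19,GR12} treated single-valued solutions of one vector field on a surface. Belabbas \cite{Be26} recently proved that a finitely generated Lie algebra on an affine variety is finite-dimensional if all its elements are locally finite derivations. Here nothing is assumed about the Lie brackets of the $X_i$, and their flows may be transcendental.

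The proof has an analytic part and an algebraic part. The first one shows that the poles of the $X_i$ never form a big divisor (Theorem \ref{th:notbig}). Its key is the identity (\ref{Eq:Jac}): each free Taylor coefficient of $b_i$ allows the Jacobian of the flow to absorb one more power of these poles. The growth estimate that accompanies it adapts the lemma on the logarithmic derivative, as used in the value distribution theory of equidimensional maps \cite{CG72}. The second part turns non-bigness into invariant fibrations. It uses slopes with respect to movable curve classes \cite{GKP}, and a count of jets modelled on the algebraicity criteria for foliations in \cite{BoM,Bo01,CP19}.

Section 2 fixes the notation and states the two main results that we quote. Section 3 gives examples, the main theorem, and its meaning for superposition rules. Sections 4 and 5 contain the two parts of the proof. Section 6 deals with indecomposable families, and Section 7 discusses what remains open. The growth estimate is proved in the Appendix.

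\section{Basic concepts and notation}

All varieties are complex and irreducible. Hereafter $N$ is a smooth affine variety of dimension $n\geq1$ and $\F=\C(N)$ is its field of rational functions. Rational vector fields are the $\C$-derivations of $\F$. To {\it shrink} a variety is to replace it by a dense affine open subset. The letter $C$ stands for positive constants that may change from line to line.

\subsection{Families and Lie systems}

A {\it family} is a system (\ref{Eq:Fam}) in which $X_0,\ldots,X_k$ are fixed rational vector fields and the $b_i$ are left free. After shrinking $N$, the $X_i$ are regular. We write $V$ for the complex Lie algebra that they generate. A subfield $\C\subset\F'\subset\F$ is {\it invariant} if $V\F'\subset\F'$. It is then the function field of a variety onto which the family projects, and $V|_{\F'}$ is the Lie algebra of the projected family.

The family consists of Lie systems when $\dim V<\infty$. In that case $V$ integrates to a local action of a Lie group, and the solutions are $x(t)=g(t)\cdot x(0)$, where $g(t)$ solves a right-invariant system on the group \cite[Section 2.2]{GLMV}. By Ado's theorem the group is locally a matrix group, and the equation for $g(t)$ is linear.

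We say that $V$ is {\it locally free} if it has a finite basis that is linearly independent at a general point. If in addition $\dim V=n$, the system is locally automorphic, and the local vector fields commuting with $V$ form a Lie algebra isomorphic to $V$ \cite[Section 4]{GLMV}.

\subsection{Divisors and places}

A {\it model} is a smooth projective variety with function field $\F$. We identify a divisor with real coefficients on a model with its pull-backs to the models above it. These divisors form a real vector space ${\rm Div}$. A {\it place} $v$ is the order of vanishing along a prime divisor of some model, and $v(D)$ is the corresponding coefficient of $D\in{\rm Div}$. We write $D\geq0$ if $D$ is effective.

A non-zero tuple $f=(f_1,\ldots,f_d)\in\F^d$ defines a morphism from some model to $\mathbb P^{d-1}$. It therefore determines $D(f)\in{\rm Div}$ by
$$
v(D(f))=-\min_a v(f_a).
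$$
A divisor is {\it big} if, on some model, it is linearly equivalent over $\mathbb R$ to the sum of an ample divisor and an effective one. If $P$ is integral and big and $D$ is integral, then $mP-D$ is linearly equivalent to an effective divisor for some integer $m>0$ \cite[Section 2.2]{La04}.

\subsection{Meromorphic extension and slopes}

The following is Rothstein's theorem \cite{Ro50}; see also \cite[Theorem 4.1]{JP03}.

\begin{theorem}\label{th:Roth}
Let $\DD'\subset\DD$ be concentric discs, $U$ a polydisc, and $f$ a holomorphic function on $\DD'\times U$. If $f(\cdot,w)$ extends meromorphically to $\DD$ for every $w\in U$, then $f$ extends meromorphically to $\DD\times U$.
\end{theorem}

A {\it movable class} on a model is a real linear form $\alpha$ on numerical classes of divisors which is non-negative on effective ones. For a torsion-free sheaf $\mathcal E$, put $\deg\mathcal E=\alpha(c_1(\mathcal E))$. Let $\mu_{\max}(\mathcal E)$ be the supremum of $\deg\mathcal E'/{\rm rank}\,\mathcal E'$ over its non-zero coherent subsheaves.

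\begin{theorem}[{\cite[Theorem 4.2]{GKP}}]\label{th:GKP}
For every movable class and all non-zero vector bundles $\mathcal E,\mathcal E'$ on a model, $\mu_{\max}(\mathcal E\otimes\mathcal E')=\mu_{\max}(\mathcal E)+\mu_{\max}(\mathcal E')$.
\end{theorem}

\section{Families with the Painlev\'e property}

\subsection{Examples: the Schwarz equation and a cascade}

The Schwarz equation is equivalent to the system
$$
\frac{dx}{dt}=v,\qquad \frac{dv}{dt}=a,\qquad \frac{da}{dt}=\frac{3a^2}{2v}+2b(t)v.
$$
For its solutions, $x$ is a quotient of two solutions of $\xi''+b\xi=0$. Thus they are meromorphic wherever $b$ is holomorphic. Here $V\simeq\mathfrak{sl}_2$, and this is a multisymplectic Lie system \cite[Section 3.1]{GLMV}.

Now consider
\begin{equation}\label{Eq:Casc}
\frac{dx}{dt}=b_1(t),\qquad \frac{dy}{dt}=b_2(t)xy+b_3(t).
\end{equation}
For polynomial coefficients all solutions are entire. Nevertheless, $V$ contains $x^j\partial_y$ for every $j\geq0$, so (\ref{Eq:Casc}) is not a family of Lie systems. What remains true is that the first equation is a Lie system, and that the second becomes one when the first has been solved. Algebraically, $\C(x)$ is invariant and the span of $V$ over $\C(x)$ has dimension three.

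\subsection{Definitions and main theorem}

To allow for fixed singularities, we single out the variables on which they depend. Let $\pi:N\to B$ be a dominant morphism to a smooth variety, and assume that $\C(B)$ is invariant. After shrinking, the $X_i$ project onto regular vector fields on $B$.

\begin{definition}\label{def:PP}
The family (\ref{Eq:Fam}) has the {\it Painlev\'e property over $B$} if the following holds after shrinking $N$ and $B$. Let $b_1,\ldots,b_k$ be polynomials, let $x_0\in N$, and let $\DD$ be a disc centred at $0$ on which the projected system has a holomorphic solution $\DD\to B$ starting at $\pi(x_0)$. Then the solution $x(t)$ with $x(0)=x_0$ is meromorphic on $\DD$. That is, $f(x(t))$ extends meromorphically to $\DD$ for every regular function $f$ on $N$.
\end{definition}

The condition persists under further shrinking. When $B$ is a point we just speak of the {\it Painlev\'e property}. It then means that, for polynomial coefficients, the solutions are meromorphic on $\C$.

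\begin{remark}\label{rem:gen}
The definition covers every system
$$
\frac{dx}{dt}=R(t,x,u,u',\ldots,u^{(r)})
$$
that is rational in all its arguments, where $u=(u_1,\ldots,u_k)$ are arbitrary functions and the fixed singularities lie among the zeros of a non-zero polynomial $\Delta(t,u,\ldots,u^{(r)})$. Indeed, regard $t,u,\ldots,u^{(r)}$ as coordinates on $B=\{\Delta\neq0\}$, add them to the unknowns, and set $b=u^{(r+1)}$.
\end{remark}

\begin{lemma}\label{lem:desc}
The Painlev\'e property over $B$ passes to the family induced on any invariant subfield containing $\C(B)$.
\end{lemma}
\begin{proof}
After shrinking, the subfield corresponds to a surjective morphism $N\to N'$ over $B$ relating regular vector fields. Every solution germ on $N'$ is then the image of one on $N$.
\end{proof}

\begin{definition}
The family is a {\it tower of Lie systems over $B$} if there are invariant fields
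$$
\C(B)=\F_0\subset\F_1\subset\cdots\subset\F_s=\F
$$
such that $V|_{\F_j}$ spans a finite-dimensional vector space over $\F_{j-1}$ for $j=1,\ldots,s$.
\end{definition}

\begin{theorem}\label{th:main}
Every family with the Painlev\'e property over $B$ is a tower of Lie systems over $B$.
\end{theorem}

The proof occupies Sections \ref{sec:an} and \ref{sec:alg}. Example (\ref{Eq:Casc}) shows that towers cannot be avoided.

\subsection{Towers and superposition rules}

Let us justify the terminology. Write $\F_j=\C(N_j)$, and let $p:N_j\to N_{j-1}$ be the induced map. After shrinking, $p$ is a submersion and $V$ spans a regular integrable distribution on $N_{j-1}$. Each solution on $N_{j-1}$ stays in one of its leaves.

\begin{proposition}\label{prop:step}
Let $x_0\in N_j$ be a general point and $\mathcal O$ a small piece of the leaf through $p(x_0)$. There are holomorphic coordinates $(y,z)$ on $p^{-1}(\mathcal O)$ near $x_0$, with $y$ coordinates on $\mathcal O$, in which
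$$
X_i=\sum_a\xi_{ia}(y)\frac{\partial}{\partial y_a}+\sum_\beta c_{i\beta}(y)Z^0_\beta(z),\qquad i=0,\ldots,k.
$$
Here the $Z_\beta^0$ are vector fields in the variables $z$ spanning a finite-dimensional Lie algebra. Hence, once $y(t)$ is known, $z(t)$ satisfies a Lie system whose superposition rule depends neither on $b$ nor on $y(t)$.
\end{proposition}
\begin{proof}
The $\F_{j-1}$-span of $V|_{\F_j}$ is closed under Lie brackets. Choose a basis $Y_1,\ldots,Y_q,Z_1,\ldots,Z_r$ of it such that the $Z_\beta$ form a basis of its $p$-vertical elements. We may assume that these vector fields, their structure functions, and the coefficients of the $X_i$ are regular. We may also assume that the $Y_a$ project onto a frame of $\mathcal O$.

The brackets $[Y_a,Y_{a'}]$ and $[Y_a,Z_\beta]$ have coefficients in $\F_{j-1}$, and the latter are vertical. Solving a linear differential equation on the base, we see that the flow of $Y_a$ sends each basis element to a combination of basis elements whose coefficients are functions on the base. It sends each $Z_\beta$ to such a combination of $Z_1,\ldots,Z_r$.

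Introduce coordinates by $(y,z)\mapsto\exp(y_1Y_1)\circ\cdots\circ\exp(y_qY_q)(z)$, where $z$ ranges over the fibre through $x_0$. Let $Z^0_\beta$ be the restriction of $Z_\beta$ to that fibre. These restrictions span a Lie algebra, since the structure functions are constant on the fibre. By the previous paragraph, each $Z_\beta$ is a combination of the $Z^0_\gamma(z)$ with coefficients depending on $y$ alone. Likewise,
$$
\frac{\partial}{\partial y_a}=\big(\exp(y_1Y_1)\circ\cdots\circ\exp(y_{a-1}Y_{a-1})\big)_*Y_a
$$
is a combination of the basis elements with such coefficients. As the $\partial/\partial y_a$ project onto a frame of $\mathcal O$, these relations can be solved for the $Y_a$.
\end{proof}

Applying this at each level, and replacing each Lie system by a linear one as in Section 2.1, we obtain the following consequence of Theorem \ref{th:main}.

\begin{corollary}\label{cor:lin}
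Assume the Painlev\'e property over $B$, and let $x_0\in N$ be a general point. For all holomorphic coefficients $b$, the solution germ through $x_0$ is obtained from $b$ and from its projection to $B$ by solving finitely many linear systems in succession and substituting the results in holomorphic maps. These maps depend only on $X_0,\ldots,X_k$ and $x_0$.
\end{corollary}

The fixed maps may be transcendental, and this cannot be improved. For instance, if $Z$ is the vector field of the first Painlev\'e equation on $\C^3$, then $dx/dt=b(t)Z$ has the Painlev\'e property. Its solutions are Painlev\'e transcendents evaluated at $\int b\,dt$.

\section{Polar divisors and differential forms}\label{sec:an}

In this section and the next one, the family has the Painlev\'e property over $B$ and $\dim N>\dim B$. Fix a smooth projective variety $\bar B$ containing $B$ as an open subset. For $g\in\F$ and $0\leq i\leq k$, define
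$$
P_{g,i}=D(1,g^2,X_ig)-D(1,g^2)\geq0.
$$
This divisor records the poles of $X_ig$ when $g$ is regarded as a map to $\mathbb P^1$. It vanishes for constant $g$, and it is unchanged when $g$ is replaced by $1/g$. A {\it polar divisor} is a divisor
$$
P=P_{g_1,i_1}+\cdots+P_{g_R,i_R}+\pi^*H,
$$
where $H$ is an effective integral divisor on $\bar B$.

\begin{theorem}\label{th:notbig}
No polar divisor is big.
\end{theorem}

We need the following lemma, which is proved in the Appendix.

\begin{lemma}\label{lem:growth}
Let $\psi$ be a holomorphic map from $\Omega=\{p\in\C^d: 0<|p_1|<1,\ |p_2|,\ldots,|p_d|<1\}$ to $\C^q$. Let $F_1,\ldots,F_r$ be polynomials in the components of $\psi$, none of them identically zero on $\Omega$. Suppose that, for some integer $M$, almost everywhere
\begin{equation}\label{Eq:Log}
|\psi|\leq C\Big(1+\sum_{j=1}^r\sum_{|\beta|\leq M}\Big|\frac{\partial^\beta F_j}{F_j}\Big|\Big)^M.
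\end{equation}
Then $\psi$ extends meromorphically across $p_1=0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:notbig}]
Suppose that $P$ is big. We may assume that the $g_r$ are non-constant. Take a model $\bar N$ on which $\pi$ and the tuples $(1,g_r)$ and $(1,g_r^2,X_{i_r}g_r)$ define morphisms. Shrink $N$ so that it is an open subset of $\bar N$.

\medskip\noindent{\it Step 1: forms with poles along $P$.}
Call a prime divisor of $\bar N$ {\it horizontal} if it dominates $\bar B$. The rational $n$-forms without horizontal poles are the sections of a line bundle on the generic fibre of $\pi$. Hence they form a finite-dimensional space over $\C(B)$. Since $\F$ is transcendental over $\C(B)$, there is a very ample divisor $A'$ whose sections span a space of larger dimension over $\C(B)$. As $P$ is big, there are $m>0$ and a rational $n$-form $\sigma$ with $\dv\sigma+mP\geq A'$. Multiplying $\sigma$ by a basis of the sections of $A'$, we get non-zero forms $\sigma_1,\ldots,\sigma_q$ such that:
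\begin{enumerate}
\item[(i)] $\dv\sigma_a+mP\geq0$ for all $a$;
\item[(ii)] the ratios $\sigma_a/\sigma_1$ generate $\F$;
\item[(iii)] some $\sigma_a$ has a pole along a horizontal prime divisor $Z$.
\end{enumerate}
We shall contradict (iii). Shrink $N$ so that it does not meet $Z$. Choose a general point $z_0\in Z$ and a compact neighbourhood $B_1$ of $\pi(z_0)$ in $B\setminus{\rm supp}\,H$. Fix an integer $\ell>mR$.

The compact set $\pi^{-1}(B_1)\subset\bar N$ is covered by finitely many open sets $O$ with the following properties. There are $y_1,\ldots,y_n\in\F$ which are bounded holomorphic coordinates on $O$. For each $r$, some $\tilde g_r\in\{g_r,1/g_r\}$ is holomorphic and bounded on $O$. Finally,
\begin{equation}\label{Eq:Bound}
\sigma_a=\varphi_a\,dy_1\wedge\cdots\wedge dy_n,\qquad
|\varphi_a|\leq C\Big(1+\sum_{r,i}|X_i\tilde g_r|\Big)^{\ell}\quad\text{on }O.
\end{equation}
The last bound follows from (i), because a local equation of $P_{g_r,i_r}$ has modulus comparable to $(1+|X_{i_r}\tilde g_r|)^{-1}$.

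\medskip\noindent{\it Step 2: the flow.}
Take the coefficients
$$
b_i(t)=\sum_{j=0}^{\ell-1}c_{ij}\frac{t^j}{j!},
$$
with $c=(c_{ij})$ in a small polydisc $U'$ centred at $0$. Let $U\subset\bar N$ be a small polydisc centred at $z_0$, with coordinates $x_1,\ldots,x_n$, such that $Z\cap U=\{x_1=0\}$ and $U\setminus Z\subset N$. Choose $U$, $U'$, and a disc $\DD$ so small that the projected solutions starting in $\pi(U)$ exist on $\DD$ and stay in $B_1$.

Let $\Phi(t,c,x)$ be the solution with $\Phi(0,c,x)=x$. It is holomorphic near $t=0$. Applying Theorem \ref{th:Roth} locally in $(c,x)$ to generators of the coordinate ring of $N$, we see that $\Phi$ is a meromorphic map
$$
\Phi:\Omega=\DD\times U'\times(U\setminus Z)\dashrightarrow\bar N,
$$
with values in $\pi^{-1}(B_1)$. Since $\Phi(0,c,x)=x$, composition with $\Phi$ embeds $\F$ in the field of meromorphic functions on $\Omega$. Define meromorphic functions $\psi_a$ by
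$$
\Phi(t,c,\cdot)^*\sigma_a=\psi_a(t,c,x)\,dx_1\wedge\cdots\wedge dx_n.
$$

\medskip\noindent{\it Step 3: a Jacobian identity.}
Fix one of the sets $O$ and an index $r$. Put $g=\tilde g_r$, $u=g\circ\Phi$, and $\mathcal J=\det\big(\partial(y\circ\Phi)/\partial x\big)$. We claim that, for $1\leq i\leq k$,
\begin{equation}\label{Eq:Jac}
\mathcal J\cdot\big((X_ig)\circ\Phi\big)^{\ell}=
\det\frac{\partial\big(y_1\circ\Phi,\ldots,y_n\circ\Phi,\ \partial_tu,\ldots,\partial_t^{\ell}u\big)}{\partial\big(x_1,\ldots,x_n,\ c_{i0},\ldots,c_{i,\ell-1}\big)}.
\end{equation}
Indeed, repeated differentiation of (\ref{Eq:Fam}) gives
$$
\partial_t^{j+1}u=b_i^{(j)}(t)\,(X_ig)\circ\Phi+R_j.
$$
Here $R_j$ is a polynomial in $b_i,\ldots,b_i^{(j-1)}$ and in the other coefficients $b_{i'}$ and their derivatives, with coefficients of the form $f\circ\Phi$, $f\in\F$. Let $d$ be the differential in the variables $x,c_{i0},\ldots,c_{i,\ell-1}$ only. Every $d(f\circ\Phi)$ is a combination of the $d(y_e\circ\Phi)$. Thus, modulo the latter and $db_i,\ldots,db_i^{(j-1)}$,
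$$
d(\partial_t^{j+1}u)\equiv\big((X_ig)\circ\Phi\big)\,db_i^{(j)}.
$$
Moreover, $db_i\wedge\cdots\wedge db_i^{(\ell-1)}=dc_{i0}\wedge\cdots\wedge dc_{i,\ell-1}$. Taking the exterior product proves (\ref{Eq:Jac}).

For $i=0$ we use instead
\begin{equation}\label{Eq:Drift}
(X_0g)\circ\Phi=\partial_tu-\sum_{i=1}^kb_i(t)\,(X_ig)\circ\Phi.
\end{equation}
Now $\psi_a=(\varphi_a\circ\Phi)\mathcal J$. Consider the open set where $\Phi$ is holomorphic and takes values in $O$. By (\ref{Eq:Bound})--(\ref{Eq:Drift}), on that set
\begin{equation}\label{Eq:Est}
|\psi_a|\leq C\Big(1+\sum_{f}\sum_{|\beta|\leq\ell+1}|\partial^\beta(f\circ\Phi)|\Big)^{n+\ell},
\end{equation}
where $f$ ranges over the $y_e$ and the $\tilde g_r$, and derivatives are taken in $(t,c,x)$.

The right-hand side of (\ref{Eq:Est}) is locally bounded there. Thus $\psi_a$ is holomorphic wherever $\Phi$ is. A meromorphic map to a projective variety is holomorphic outside a set of codimension two. Hence $\psi_a$ is holomorphic on all of $\Omega$.

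\medskip\noindent{\it Step 4: extension across $Z$.}
The functions $f$ in (\ref{Eq:Est}) are bounded on $O$. So we may replace $\partial^\beta(f\circ\Phi)$ by $\partial^\beta(f\circ\Phi)/(f\circ\Phi)$ in that estimate. By (ii), each $f\circ\Phi$ is a quotient $F/F'$ of polynomials in $\psi_1,\ldots,\psi_q$ which do not vanish identically on $\Omega$. The quotient $\partial^\beta(F/F')/(F/F')$ is a polynomial in the $\partial^\gamma F/F$ and $\partial^\gamma F'/F'$. Summing over the finitely many sets $O$, we obtain (\ref{Eq:Log}) on $\Omega$.

By Lemma \ref{lem:growth}, the $\psi_a$ extend meromorphically to $\DD\times U'\times U$. By (ii), so does $\Phi$, and it still takes values in $\pi^{-1}(B_1)$. Step 3 applies to this extension and shows that the $\psi_a$ are holomorphic on $\DD\times U'\times U$. But
$$
\sigma_a=\psi_a(0,0,x)\,dx_1\wedge\cdots\wedge dx_n.
$$
Hence no $\sigma_a$ has a pole along $Z$, which contradicts (iii).
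\end{proof}

\section{Invariant fibrations}\label{sec:alg}

\subsection{A height that ignores the poles}

Fix a very ample divisor on some model, and write it as $A=D(1,f_1,\ldots,f_e)$.

\begin{lemma}\label{lem:alpha}
There is a linear form $\alpha:{\rm Div}\to\mathbb R$ which is non-negative on effective divisors, vanishes on principal and polar divisors, and satisfies $\alpha(A)=1$. Its restriction to each model is a movable class.
\end{lemma}
\begin{proof}
Let $\mathcal N$ be the real span of the principal and polar divisors. Let $\mathcal C$ be the cone of sums of an effective divisor and an element of $\mathcal N$. Sums of polar divisors are polar. So $-A\in\mathcal C$ would make some polar divisor big, against Theorem \ref{th:notbig}. Since $A$ is big and $-A\notin\mathcal C$, the formula
$$
\nu(D)=\inf\{\lambda\in\mathbb R:\lambda A-D\in\mathcal C\}
$$
defines a finite sublinear function. The Hahn--Banach theorem gives a linear form $\alpha\leq\nu$. It is non-negative on $\mathcal C$, because $\nu(-D)\leq0$ for $D\in\mathcal C$. Also $\nu(\pm A)\leq\pm1$, so $\alpha(A)=1$.

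Let $D$ be numerically trivial on a model, and let $A'$ be ample there. Then $A'+\lambda D$ is ample, so $\alpha(A'+\lambda D)\geq0$, for all real $\lambda$. Hence $\alpha(D)=0$.
\end{proof}

Say that a statement holds {\it for almost all places} if there is $D_0\geq0$ with $\alpha(D_0)=0$ such that it holds whenever $v(D_0)=0$. Finitely many such statements hold simultaneously for almost all places.

If $v(D)\geq0$ for almost all $v$, then $D+mD_0\geq0$ for some $m>0$, as one sees on a model carrying both divisors. Thus $\alpha(D)\geq0$. If moreover $\alpha(D)=0$, then $D+mD_0$ is effective and killed by $\alpha$, so $v(D)=0$ for almost all $v$.

Define
$$
\LL_0=\{f\in\F: v(f)\geq0\text{ for almost all }v\}.
$$
Since $\alpha(\dv f)=0$, a non-zero $f\in\LL_0$ has $v(f)=0$ for almost all $v$. Hence $\LL_0$ is a field. It contains $\C(B)$, because $\alpha$ kills the divisors $\pi^*H$. It is algebraically closed in $\F$, because valuation rings are integrally closed. It does not contain all of $f_1,\ldots,f_e$, because $\alpha(A)=1$. Therefore
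\begin{equation}\label{Eq:trdeg}
\operatorname{trdeg}_\C\LL_0<n.
\end{equation}

The {\it height} of a non-zero tuple $f$ is $h(f)=\alpha(D(f))$. It is unchanged when $f$ is multiplied by a non-zero element of $\F$. Normalising one entry to be $1$, we see that $h(f)\geq0$, with equality only if $f$ is proportional to a tuple in $\LL_0$.

Call a derivation $Y$ {\it tame} if, for each $g\in\F$, the implication
$$
v(g)\geq0\ \Longrightarrow\ v(Yg)\geq0
$$
holds for almost all $v$. The exceptional set may depend on $g$. The $X_i$ are tame, since $\alpha(P_{g,i})=0$. Tame derivations preserve $\LL_0$, and they are closed under Lie brackets and $\LL_0$-linear combinations. Consequently, $\LL_0$ is invariant, and
$$
\g=\LL_0\cdot V
$$
is a Lie algebra of tame derivations. Applying the definition to $g$ and $1/g$, we get, for tame $Y$,
\begin{equation}\label{Eq:Quad}
v(Yg)\geq2\min\{0,v(g)\}\quad\text{for almost all }v.
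\end{equation}

\subsection{Positivity and a dimension bound}

Let $E\neq0$ be a finite-dimensional vector space over $\F$, and let $S\subset E$ be a finite spanning set. Call $S$ {\it positive} if no non-zero $\omega\in E^*$ satisfies $\omega(S)\subset\LL_0$.

\begin{lemma}\label{lem:pos}
If $S$ is positive, there is $\mu>0$ with the following property. For every $J\geq0$, every non-zero $\F$-multilinear form $\phi:E^J\to\F$ satisfies
$$
h\big((\phi(s))_{s\in S^J}\big)\geq J\mu.
$$
\end{lemma}
\begin{proof}
Embed $E^*$ in $\F^S$ by evaluation. For a non-zero subspace $T\subset\F^S$, let $h(T)$ be the height of its Pl\"ucker coordinates. On any model, a coherent subsheaf of $\mathcal O^S$ with generic fibre $T$ has degree at most $-h(T)$. Equality holds for a subbundle, and $T$ extends to a subbundle on every sufficiently high model.

Take a model on which $T$, $T'$, and $T+T'$ extend to subbundles $\mathcal T$, $\mathcal T'$, and $\mathcal T''$. The map $\mathcal T\oplus\mathcal T'\to\mathcal T''$ is generically surjective. Its kernel embeds in $\mathcal O^S$, so it has non-positive degree. Hence
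$$
h(T+T')\leq h(T)+h(T').
$$

Let $\mu$ be the infimum of $h(T)/\dim T$ over the non-zero subspaces $T\subset E^*$. We show that $\mu>0$ by the usual argument for Harder--Narasimhan filtrations (cf.\ \cite[Section 2]{GKP}). If $\mu=0$, let $r$ be the largest dimension in which $E^*$ has subspaces of arbitrarily small height. Subspaces of larger dimension have height at least some $\varepsilon>0$. By subadditivity, at most one $r$-dimensional subspace has height below $\varepsilon/2$. That subspace must therefore have height zero. It is then defined over $\LL_0$ and contains a non-zero vector of $\LL_0^S$, contrary to positivity.

The case $J=0$ being trivial, let $J\geq1$. Choose a model on which $E^*$ extends to a subbundle $\mathcal E\subset\mathcal O^S$ and $\F\phi$ extends to a line subbundle of $\mathcal E^{\otimes J}$. The degree of this line bundle is $-h((\phi(s))_s)$. On this model $\mu_{\max}(\mathcal E)\leq-\mu$. Theorem \ref{th:GKP} gives $\mu_{\max}(\mathcal E^{\otimes J})\leq-J\mu$, as required.
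\end{proof}

\begin{lemma}\label{lem:RR}
Let $E$ be an $\F$-space of derivations of dimension $p\geq1$, closed under Lie brackets and spanned by a positive set $S$ of tame derivations. Let $\LL_1$ be the field of functions killed by $E$. If $f_1,\ldots,f_d\in\F$ are linearly independent over $\LL_1$, then
$$
d\leq2\binom{\lfloor2h(f)/\mu\rfloor+p}{p},
$$
where $f=(f_1,\ldots,f_d)$ and $\mu$ is given by Lemma \ref{lem:pos}.
\end{lemma}
\begin{proof}
Let $R_j\subset\F^d$ be the $\F$-span of the vectors $Y_1\cdots Y_lf$ with $0\leq l\leq j$ and $Y_1,\ldots,Y_l\in E$. Put $R_{-1}=0$. Modulo $R_{j-1}$, the vector $Y_1\cdots Y_jf$ is symmetric and $\F$-multilinear in $Y_1,\ldots,Y_j$. Hence $\dim R_j\leq\binom{j+p}{p}$.

The union of the $R_j$ is stable under $E$. So its reduced echelon basis is killed by $E$, and the union is defined over $\LL_1$. It contains $f$, whose entries are independent over $\LL_1$. Therefore it equals $\F^d$.

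Let $j_1\leq\cdots\leq j_d$ be the list in which $j$ occurs $\dim R_j/R_{j-1}$ times, and put $J=\sum_aj_a$. Consider the generalised Wronskian
$$
\phi\big((Y_{a,l})_{a,l}\big)=\det\big(Y_{a,1}\cdots Y_{a,j_a}f\big)_{a=1,\ldots,d}.
$$
It depends only on the class of the $a$-th row in $R_{j_a}/R_{j_a-1}$. So it is a non-zero $\F$-multilinear form on $E^J$. By the Leibniz rule, replacing $f$ by $uf$ with $0\neq u\in\F$ preserves the $R_j$ and multiplies $\phi$ by $u^d$.

Given a place $v$, take $u=1/f_b$ with $v(f_b)$ minimal. The entries of $uf$ then have non-negative valuation. Only finitely many choices of $b$ and of $s\in S^J$ occur. Hence tameness gives, for almost all $v$,
$$
v(\phi(s))\geq d\min_bv(f_b),\qquad s\in S^J.
$$
Thus $h((\phi(s))_s)\leq d\,h(f)$, and Lemma \ref{lem:pos} yields $\sum_aj_a\leq d\,h(f)/\mu$. At least half of the $j_a$ are therefore at most $2h(f)/\mu$. The bound on $\dim R_j$ finishes the proof.
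\end{proof}

\subsection{Construction of the tower}

\begin{proposition}\label{prop:two}
There is an invariant field $\LL_1$ with $\LL_0\subset\LL_1\subset\F$ such that $V|_{\LL_1}$ spans a finite-dimensional space over $\LL_0$, and $V$ spans a finite-dimensional space over $\LL_1$.
\end{proposition}
\begin{proof}
Let $\mathcal D=\F\cdot V$, which has dimension at most $n$ over $\F$. Define
$$
W=\{\omega\in\mathcal D^*:\omega(\g)\subset\LL_0\},\qquad
E=\bigcap_{\omega\in W}\ker\omega,\qquad \g^+=\g\cap E.
$$
Choose $\omega_1,\ldots,\omega_q\in W$ forming a basis of $\F\cdot W$. Since $\g$ spans $\mathcal D$, the $\LL_0$-linear map $(\omega_1,\ldots,\omega_q):\g\to\LL_0^q$ is onto. Pick $Z_1,\ldots,Z_q\in\g$ with $\omega_a(Z_b)=\delta_{ab}$. Then
\begin{equation}\label{Eq:Split}
\g=\g^+\oplus\bigoplus_a\LL_0Z_a,\qquad
\mathcal D=E\oplus\bigoplus_a\F Z_a,\qquad E=\F\cdot\g^+.
\end{equation}

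For $Y\in\g$ and $\omega\in W$, the Lie derivative
$$
(\mathcal L_Y\omega)(Z)=Y(\omega(Z))-\omega([Y,Z])
$$
again lies in $W$. Hence $[\g,E]\subset E$. By (\ref{Eq:Split}), $E$ is closed under brackets. The field $\LL_1$ of functions killed by $E$ is therefore invariant. It contains $\LL_0$, because $df|_{\mathcal D}\in W$ for $f\in\LL_0$. As $\g^+$ kills $\LL_1$, the restrictions of $Z_1,\ldots,Z_q$ span $\g|_{\LL_1}$ over $\LL_0$. This is the first assertion.

If $E=0$, the second assertion is clear. Otherwise, for a finite set $S\subset\g^+$ spanning $E$, put
$$
W_S=\{\omega\in E^*:\omega(S)\subset\LL_0\}.
$$
This $\LL_0$-space has dimension at most $\dim E$, and it decreases as $S$ grows. A form lying in every $W_S$ can be extended by $\omega(Z_a)=0$ to an element of $W$, so it vanishes on $E$. Thus $W_S=0$ for some $S$. This set is positive, and Lemma \ref{lem:RR} applies.

Fix $g\in\F$, and let $Y_1,\ldots,Y_d\in V$ be such that $Y_1g,\ldots,Y_dg$ are independent over $\LL_1$. By (\ref{Eq:Quad}),
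$$
h(Y_1g,\ldots,Y_dg)\leq2h(1,g).
$$
The right-hand side does not depend on $d$, so Lemma \ref{lem:RR} bounds $d$. Hence $Vg$ spans a finite-dimensional space over $\LL_1$. A derivation is determined by its values on finitely many generators of $\F$. The second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We use induction on $\dim N-\dim B$. If it is zero, a derivation of $\F$ is determined by its restriction to $\C(B)$. Then $V$ spans a finite-dimensional space over $\C(B)$, and $s=1$ suffices.

Otherwise, take $\LL_0$ and $\LL_1$ as above. By Lemma \ref{lem:desc}, the family induced on $\LL_0$ has the Painlev\'e property over $B$. By (\ref{Eq:trdeg}) and induction, it is a tower over $B$. Proposition \ref{prop:two} allows us to continue this tower with $\LL_0\subset\LL_1\subset\F$.
\end{proof}

\section{Indecomposable families and multisymplectic Lie systems}

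From now on $B$ is a point.

\subsection{Classification}

A family is {\it indecomposable} if it has no invariant subfield of transcendence degree strictly between $0$ and $n$. It is {\it primitive} if $V$ preserves no holomorphic foliation of dimension strictly between $0$ and $n$ on any open subset. Primitive families are indecomposable.

\begin{theorem}\label{th:class}
An indecomposable family with the Painlev\'e property is a family of Lie systems. Moreover, either
\begin{enumerate}
\item[(a)] $V$ is locally free,
\end{enumerate}
or $N$ is birational to a homogeneous space $G/H$ of a connected linear algebraic group acting effectively, $V$ consists of fundamental vector fields, and one of the following holds:
\begin{enumerate}
\item[(b)] $G/H=\C^n$ and $G$ acts by affine maps, so that the systems are linear, possibly inhomogeneous;
\item[(c)] $G$ is semisimple and $H$ is a maximal parabolic subgroup;
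\item[(d)] $G$ is semisimple and $H$ is reductive.
\end{enumerate}
In these three cases, no proper algebraic subgroup of $G$ has a Lie algebra containing $V$.
\end{theorem}
\begin{proof}
In the tower of Theorem \ref{th:main} there is a step with $\F_{j-1}=\C$ and $\F$ algebraic over $\F_j$. Hence $V\simeq V|_{\F_j}$ is finite-dimensional.

Assume that $V$ is not locally free. We use the normaliser fibration of Tits, namely the rational map
$$
x\longmapsto V_x=\{Y\in V:Y(x)=0\}
$$
to a Grassmannian of $V$. It is equivariant for the infinitesimal adjoint action. It is not constant, since $V_x\neq0$ and a non-zero vector field does not vanish identically. By indecomposability it is generically finite onto the closure $Q$ of its image.

Let $G_1\subset{\rm GL}(V)$ be the smallest algebraic subgroup whose Lie algebra contains ${\rm ad}\,V$. It is connected, and it preserves every subvariety of the Grassmannian that is invariant under $V$. In particular it acts on $Q$. The rational first integrals of $V$ form an invariant field of transcendence degree less than $n$, so they are constant. By Rosenlicht's theorem, $G_1$ has an open orbit $Q^0\subset Q$. Let $M\to Q^0$ be the normalisation of $Q^0$ in $\F$.

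We claim that this finite map is \'etale. Otherwise, by purity of the branch locus, it ramifies over a prime divisor of $Q^0$. This divisor is not $G_1$-invariant. Hence, for suitable constants $b_i$, the vector field $X=X_0+\sum_ib_iX_i$ is transverse to it at a general point. In local coordinates, the covering is
$$
(w,z_2,\ldots,z_n)\longmapsto(z_1=w^e,z_2,\ldots,z_n),\qquad e\geq2,
$$
and $X=\partial/\partial z_1$. A solution starting at a general point with small $w(0)\neq0$ satisfies $w(t)^e=w(0)^e+t$. It has a branch point, against the Painlev\'e property.

The action of the universal covering group of $G_1$ therefore lifts to $M$. The fundamental group of $G_1$ acts through the finite group of deck transformations. Thus a finite connected covering of $G_1$, which is again linear algebraic, acts transitively on $M$. The action is algebraic, as it lifts an algebraic action along a finite \'etale map. Let $G$ be the effective quotient of this group, and write $M=G/H$. The last assertion of the theorem follows from the definition of $G_1$.

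By indecomposability, no closed subgroup $H'\supset H$ satisfies
\begin{equation}\label{Eq:Max}
\dim H<\dim H'<\dim G.
\end{equation}
If $G$ is not semisimple, it has a non-trivial closed connected normal subgroup $T$ which is a vector group or a central torus. Effectiveness gives $T\not\subset H$, so $TH=G$. Then $T\cap H$ is normal in $G$, and hence trivial. If $T$ were central, $H$ would be normal and trivial, and $V$ would be locally free. Thus $T$ is a vector group, $M\simeq T$, and $H$ acts linearly. This is (b).

If $G$ is semisimple and $H$ is not reductive, then $H$ lies in a proper parabolic subgroup by the Borel--Tits theorem \cite[Section 30.3]{Hu75}. By (\ref{Eq:Max}), $H$ equals that subgroup and is a maximal parabolic. This gives (c), and the remaining case is (d).
\end{proof}

\begin{corollary}\label{cor:prim}
A primitive family in dimension $n\geq2$ has the Painlev\'e property if and only if it is birationally equivalent to a family of fundamental vector fields on a homogeneous space of a linear algebraic group.
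\end{corollary}
\begin{proof}
A locally free $V$ is not primitive when $n\geq2$. This is clear for $V=0$. If $0<\dim V<n$, its orbits form an invariant foliation. If $\dim V=n$, so do the integral curves of a non-zero local vector field commuting with $V$. Theorem \ref{th:class} now gives one implication.

Conversely, on a homogeneous space the solutions are $g(t)\cdot x_0$, where $g(t)\in G$ solves a linear system. They are holomorphic curves in $G/H$ on any simply connected domain where the $b_i$ are holomorphic.
\end{proof}

\begin{example}
Consider $y''=6y^2+b(t)$, that is,
$$
X_0=p\,\partial_y+6y^2\partial_p,\qquad X_1=\partial_p.
$$
Successive brackets with $X_0$ produce $\partial_y$, $y\partial_p$, and $y\partial_y-p\partial_p$. The last one separates the two terms of $X_0$. So $V$ contains the Hamiltonian vector fields of all polynomials of degree at most two, and that of $y^3$. Hence it is primitive and infinite-dimensional, and the family does not have the Painlev\'e property.

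Nevertheless, when $\deg b\leq1$ the solutions are meromorphic, being elliptic functions, their degenerations, or first Painlev\'e transcendents. Thus the hypothesis of Theorem \ref{th:main} cannot be restricted to constant or affine coefficients. \demo
\end{example}

\subsection{Compatible multisymplectic forms}

Recall that a multisymplectic form is a closed form $\Theta$ for which $Y\mapsto\iota_Y\Theta$ is injective at each point. In \cite{GLMV}, a locally multisymplectic Lie system is required both to preserve such a form and to have a finite-dimensional Lie algebra. For indecomposable families, the Painlev\'e property supplies the second condition.

\begin{corollary}\label{cor:multi}
Let an indecomposable family with the Painlev\'e property preserve a rational form $\Theta$ which is multisymplectic on a dense open subset. Then it is a family of locally multisymplectic Lie systems of type (a), (b), or (d). If $\Theta$ is symplectic, then $V$ is locally free or the family is birationally linear.
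\end{corollary}
\begin{proof}
Assume that (a) does not hold. The stabiliser of $\Theta$ in $G$ is an algebraic subgroup whose Lie algebra contains $V$, so it equals $G$. Hence $\Theta$ is regular and multisymplectic on all of $G/H$. Flag varieties have no non-zero holomorphic forms of positive degree, which excludes (c).

If $\Theta$ is symplectic and $G$ is semisimple, there is an equivariant momentum map. Then $H$ centralises a non-zero element of the Lie algebra of $G$. Such a centraliser lies in a proper parabolic subgroup: use the semisimple part of the element if it is non-zero, and the Jacobson--Morozov theorem otherwise. By (\ref{Eq:Max}), $H$ is parabolic, which has just been excluded.
\end{proof}

\section{Conclusions and outlook}

In any dimension, a rational system can contain arbitrary functions and keep the Painlev\'e property only if it is built from Lie systems. For primitive families in dimension at least two, this property is equivalent to an algebraic group action. For indecomposable families that preserve a multisymplectic form, it leads to the class of systems studied in \cite{GLMV}.

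Three limitations should be stated. First, being a tower is necessary but not sufficient for the Painlev\'e property: $dx/dt=b(t)x^3$ is a Lie system with movable branch points. Second, we have not classified case (a) of Theorem \ref{th:class}. It includes all indecomposable autonomous systems with meromorphic solutions. Its transitive part, formed by locally automorphic Lie systems, seems more accessible, and one may ask whether all its members come from algebraic groups. Third, Definition \ref{def:PP} requires meromorphic solutions. We do not know whether Theorem \ref{th:main} holds when they are only single-valued and may have movable natural boundaries, as happens for the Darboux--Halphen system.

\appendix
\section*{Appendix: proof of Lemma \ref{lem:growth}}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

For $0<\varepsilon\leq1/4$, put
$$
\Omega_\varepsilon=\{p:\varepsilon\leq|p_1|\leq1-\varepsilon,\ |p_2|,\ldots,|p_d|\leq1-\varepsilon\},\qquad
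m(\varepsilon)=\max_{\Omega_\varepsilon}\log^+|\psi|.
$$
We show that $m(\varepsilon)\leq\Lambda\log(1/\varepsilon)$ for some constant $\Lambda$. Then a power of $p_1$ times $\psi$ is locally bounded near $p_1=0$, and the lemma follows from Riemann's extension theorem. All constants below are independent of $\varepsilon$ and $\delta$.

Let $\mathcal F$ be the finite set of those $\partial^\beta F_j$ with $|\beta|\leq M$ which are not identically zero. A non-zero quotient $\partial^\beta F_j/F_j$ is a product of first logarithmic derivatives of elements of $\mathcal F$. Thus (\ref{Eq:Log}) gives, almost everywhere,
\begin{equation}\label{Eq:A1}
\log^+|\psi|\leq C+C\sum_{F\in\mathcal F}\log\big(1+\big|\nabla\log|F|\,\big|\big).
\end{equation}

Let $F\in\mathcal F$ and $0<\delta\leq\varepsilon/6$. By Cauchy's estimates,
$$
\log^+|F|\leq C\big(m(\varepsilon-3\delta)+\log(1/\delta)\big)\quad\text{on }\Omega_{\varepsilon-2\delta}.
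$$
The mean of $\log|F|$ over the torus $\{|p_j|=r_j\}$ is a finite convex function of $(\log r_1,\ldots,\log r_d)$. It is therefore bounded below by an affine function of these variables, and such a function is integrable over $\Omega$. Hence the integral of $\log|F|$ over $\Omega_{\varepsilon-2\delta}$ is at least $-C$, and
\begin{equation}\label{Eq:A2}
\int_{\Omega_{\varepsilon-2\delta}}\big|\log|F|\,\big|\leq C\big(m(\varepsilon-3\delta)+\log(1/\delta)\big).
\end{equation}

For a subharmonic function $u\not\equiv-\infty$, the Riesz decomposition gives the standard estimate on Euclidean balls
$$
\int_{\mathbb B(p,\delta)}|\nabla u|\leq\frac C\delta\int_{\mathbb B(p,2\delta)}|u|.
$$
Let $p\in\Omega_\varepsilon$. The subharmonic function $\log^+|\psi|$ is bounded at $p$ by its mean over $\mathbb B(p,\delta)$. Average (\ref{Eq:A1}) over this ball, use the concavity of the logarithm, and apply the last estimate to $u=\log|F|$ together with (\ref{Eq:A2}). After renaming $3\delta$ as $\delta$, we obtain a constant $C_0$ such that
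\begin{equation}\label{Eq:A3}
m(\varepsilon)\leq C_0\log\big(1+m(\varepsilon-\delta)\big)+C_0\log(1/\delta),\qquad0<\delta\leq\varepsilon/2.
\end{equation}

We finish with Borel's doubling argument. Choose $\Lambda\geq9C_0$ such that $C_0\log(1+2x)\leq x/3$ for all $x\geq\Lambda$. Suppose that $m(\varepsilon)\geq\Lambda\log(1/\varepsilon)$ for some $\varepsilon\leq1/4$. Put
$$
\delta_j=2^{-j-2}\varepsilon,\qquad \varepsilon_0=\varepsilon,\qquad \varepsilon_{j+1}=\varepsilon_j-\delta_j,\qquad m_j=m(\varepsilon_j).
$$
Then $\varepsilon_j\geq\varepsilon/2$ and $\delta_j\leq\varepsilon_j/2$. We claim that $m_j\geq2^j\Lambda\log(1/\varepsilon)$ for all $j$. If this holds for some $j$, then $m_j\geq\Lambda$ and
$$
C_0\log(1/\delta_j)\leq C_0(j+3)\log(1/\varepsilon)\leq m_j/3.
$$
If $m_{j+1}<2m_j$, then (\ref{Eq:A3}) would give $m_j\leq2m_j/3$, which is absurd. This proves the claim. But $m_j\leq m(\varepsilon/2)<\infty$ for all $j$, a contradiction. \qed

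\begin{thebibliography}{99}

\bibitem{Be26} M.A. Belabbas, Rigidity for Lie algebras of locally finite derivations, arXiv:2608.12567 (2026).

\bibitem{BM10} D. Bl\'azquez-Sanz and J.J. Morales-Ruiz, Local and global aspects of Lie's superposition theorem, {\it J. Lie Theory} {\bf 20} (2010) 483--517.

\bibitem{BoM} F. Bogomolov and M. McQuillan, Rational curves on foliated varieties, in {\it Foliation Theory in Algebraic Geometry}, Springer, 2016, 21--51.

\bibitem{Bo01} J.-B. Bost, Algebraic leaves of algebraic foliations over number fields, {\it Publ. Math. IH\'ES} {\bf 93} (2001) 161--221.

\bibitem{BPW} T.C. Bountis, V. Papageorgiou, and P. Winternitz, On the integrability of systems of nonlinear ordinary differential equations with superposition principles, {\it J. Math. Phys.} {\bf 27} (1986) 1215--1224.

\bibitem{Bu86} A. Buium, {\it Differential Function Fields and Moduli of Algebraic Varieties}, Lecture Notes in Math. 1226, Springer, 1986.

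\bibitem{CP19} F. Campana and M. P\u aun, Foliations with positive slopes and birational stability of orbifold cotangent bundles, {\it Publ. Math. IH\'ES} {\bf 129} (2019) 1--49.

\bibitem{CL11} J.F. Cari\~nena and J. de Lucas, Lie systems: theory, generalisations, and applications, {\it Dissertationes Math.} {\bf 479} (2011).

\bibitem{CG72} J. Carlson and P. Griffiths, A defect relation for equidimensional holomorphic mappings between algebraic varieties, {\it Ann. of Math.} {\bf 95} (1972) 557--584.

\bibitem{Fu84} L. Fuchs, \"Uber Differentialgleichungen, deren Integrale feste Verzweigungspunkte besitzen, {\it Sitzungsber. Akad. Wiss. Berlin} (1884) 699--710.

\bibitem{Ga10} B. Gambier, Sur les \'equations diff\'erentielles du second ordre et du premier degr\'e dont l'int\'egrale g\'en\'erale est \`a points critiques fixes, {\it Acta Math.} {\bf 33} (1910) 1--55.

\bibitem{GLMV} X. Gr\`acia, J. de Lucas, M.C. Mu\~noz-Lecanda, and S. Vilari\~no, Multisymplectic structures and invariant tensors for Lie systems, {\it J. Phys. A} {\bf 52} (2019) 215201. Section numbers refer to the preprint of August 2018.

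\bibitem{GKP} D. Greb, S. Kebekus, and T. Peternell, Movable curves and semistable sheaves, {\it Int. Math. Res. Not.} (2016) 536--570; arXiv:1408.4308.

\bibitem{Gu19} A. Guillot, Meromorphic vector fields with single-valued solutions on complex surfaces, {\it Adv. Math.} {\bf 354} (2019) 106742.

\bibitem{GR12} A. Guillot and J. Rebelo, Semicomplete meromorphic vector fields on complex surfaces, {\it J. Reine Angew. Math.} {\bf 667} (2012) 27--65.

\bibitem{Hu75} J.E. Humphreys, {\it Linear Algebraic Groups}, Springer, 1975.

\bibitem{Ince} E.L. Ince, {\it Ordinary Differential Equations}, Dover, 1956.

\bibitem{JP03} M. Jarnicki and P. Pflug, An extension theorem for separately meromorphic functions with pluripolar singularities, arXiv:math/0209207.

\bibitem{LGR} S. Lafortune, B. Grammaticos, and A. Ramani, Linearisable systems and the Gambier approach, arXiv:nlin/0104018.

\bibitem{La04} R. Lazarsfeld, {\it Positivity in Algebraic Geometry I}, Springer, 2004.

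\bibitem{LS} S. Lie and G. Scheffers, {\it Vorlesungen \"uber continuierliche Gruppen}, Teubner, 1893.

\bibitem{Ni89} K. Nishioka, Differential algebraic function fields depending rationally on arbitrary constants, {\it Nagoya Math. J.} {\bf 113} (1989) 173--179.

\bibitem{Ro50} W. Rothstein, Ein neuer Beweis des Hartogsschen Hauptsatzes und seine Ausdehnung auf meromorphe Funktionen, {\it Math. Z.} {\bf 53} (1950) 84--95.

\bibitem{Um90} H. Umemura, Second proof of the irreducibility of the first differential equation of Painlev\'e, {\it Nagoya Math. J.} {\bf 117} (1990) 125--171.

\end{thebibliography}

\end{document}
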